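\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\fW}{\mathfrak{W}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
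\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\Eis}{Eis}

\begin{document}
\title[Hurwitz series of elliptic orbifolds]{Hurwitz series of elliptic orbifolds:\\ exact weight and the full modular group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eskin--Okounkov and Engel showed that generating functions of branched covers of the elliptic orbifold of order $N=2,3,4,6$ are quasimodular forms of level $N$ and bounded weight. We determine the weight exactly, for every branching profile. We then show that, as the cone points range over their possible positions, the parts of top weight form a vector-valued quasimodular form for all of $SL_2(\Z)$, with an explicit Weil representation.

As a consequence, the number of covers or tilings in a single large degree is governed by a Fourier coefficient of an Eisenstein series.
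\end{abstract}

\maketitle

\section{Introduction}

A closed oriented surface glued from equilateral triangles maps to the quotient of the plane by the oriented symmetries of the triangular tiling. This quotient is one of four {\it elliptic orbifolds} $X_N=E/\langle\zeta\rangle$. Here $N\in\{2,3,4,6\}$, $\zeta=e(1/N)$ with $e(x)=e^{2\pi ix}$, and $E$ is an elliptic curve on which $\zeta$ acts. Write $t_p$ for the order of a point $p\in X_N$. The orders exceeding $1$ are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. A branched cover of $X_N$ carries a flat metric, in which a point of ramification index $at_p$ over $p$ has cone angle $2\pi a$.

Generating functions of such covers are quasimodular forms of mixed weight for $\Gamma(N)$. After treating the elliptic curve \cite{eo1}, Eskin and Okounkov proved this for a class of profiles with $N=2$ \cite{eo2}, and Engel proved it in general \cite{e1,e2}. Engel bounds the weight in terms of the profile, and observes that neither the bound nor the level need be optimal. We find the exact weight, and a transformation law under the whole modular group.

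Fix $n\geq1$ positive numbers $a_i\in\frac1N\Z$ with $\sum(a_i-1)=2g-2$ for an integer $g\geq0$, and put $u_i=e(a_i)$. Choose points $y_i\in E$ fixed by $u_i$, with images $p_i\in X_N$, and set
$$H_a(y)=t_{p_1}\cdots t_{p_n}\sum_\sigma\frac{q^{\deg(\sigma)/N}}{|{\rm Aut}\,\sigma|},\qquad q=e(\tau).$$
The sum is over connected covers with $n$ labelled points, the $i$th lying over $p_i$ with angle $2\pi a_i$, and with angle $2\pi$ elsewhere. Every non-empty branching profile is of this form. Call $i$ {\it twisted} if $a_i\notin\Z$, let $n_0$ be the number of untwisted indices, and define
$$d=\sum a_i=2g-2+n,\qquad \wt(a)=d+n_0,\qquad m=d-n_0.$$

For $u\neq1$ the fixed group $E^u$ has order $|1-u|^2$, and is $0$, $\Z/2$, $\Z/3$ or $(\Z/2)^2$. Define $Q_u\colon E^u\to\Q/\Z$ by $Q_u(0)=0$ and $e(Q_u(y))=u^{-1}$ for $y\neq0$. In each case this is a quadratic form whose bilinear form $(\cdot,\cdot)_u$ is non-degenerate. Let $(\cD,Q)$ be the orthogonal sum of the $(E^{u_i},Q_{u_i})$ over the twisted indices.

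Let $QM=M(\Gamma(N))[E_2]$ be the ring of quasimodular forms, where $E_2=-\frac1{24}+\sum\sigma_1(\nu)q^\nu$. The group $SL_2(\Z)$ acts on $QM$, by the slash operator on modular forms and trivially on $E_2$. The action preserves weight and commutes with $D=q\frac{d}{dq}$. Its generators are $T\colon\tau\mapsto\tau+1$ and $S$, with $(f|S)(\tau)=\tau^{-k}f(-1/\tau)$ for $f$ modular of weight $k$.

\begin{theorem}\label{main}
Let $N=2,3,4$ or $6$, and let $a$ and $y$ be arbitrary.
\begin{enumerate}
\item If $H_a(y)\neq0$, its top weight in $QM$ is exactly $\wt(a)$.
\item The part $\overline H_a(y)$ of weight $\wt(a)$ depends only on the twisted coordinates of $y$. As a function on $\cD$, it transforms by the Weil representation:
\begin{equation}\label{law}
\overline H_a(y)|T=e(Q(y))\,\overline H_a(y),\qquad
\overline H_a(y)|S=\prod_{i\ {\rm twisted}}\frac1{1-u_i^{-1}}\sum_{y'\in\cD}e(-(y,y'))\,\overline H_a(y').
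\end{equation}
\end{enumerate}
\end{theorem}

For $N=2$ and the profiles considered in \cite{eo2}, the upper bound in (1) is Theorem 1 of that paper. For $N=3$ it is anticipated, without proof, in the appendix of \cite{e1}. The closest precedent for (2) is the work of Engel and Smillie \cite{es1,es2}, who treat convex tilings of the sphere by theta series. In Gromov--Witten theory, Milanov and Ruan \cite{mr} derive modularity from the monodromy of a mirror family, and Shen and Zhou \cite{sz} obtain a weight formula of the same shape as ours. We use neither theory.

The parts of lower weight need not satisfy (\ref{law}), but their transformation can be derived from it, see Remark \ref{lower}. We do not give a formula for the dependence on $E_2$.

The number of covers of degree {\it at most} $N\nu$ is governed by a Masur--Veech volume \cite{eo2,e1,kn}, which is read off from one cusp. Theorem \ref{main} gives access to all cusps, and hence to each degree separately. Let $\cD_0\subset\cD$ be the diagonal copy of $E^\zeta$. We count $E_2$ among the Eisenstein series.

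\begin{theorem}\label{mass}
Suppose that some index is twisted and $m\geq2$. There is an Eisenstein series $\Eis_a$ of weight $m$ for the representation (\ref{law}) such that
$$[q^\nu]H_a(y)=\nu^{n_0}\,[q^\nu]\Eis_a(y)+O\big(\nu^{d-2+\epsilon}+\nu^{d-(m+1)/2+\epsilon}\big).$$
Its constant term vanishes unless the twisted $y_i$ all have the same image in $X_N$.

If the $u_i$ generate $\langle\zeta\rangle$, the constant term is a multiple of the indicator function of $\cD_0$, which determines $\Eis_a$ up to one scalar. If moreover $g\geq1$ and $H_a(y)\neq0$, the main term is $\gg\nu^{d-1}$ for all large $\nu\in Q(y)+\Z$.
\end{theorem}

Triangulations with $2\nu$ triangles are the covers of $X_6$ of degree $6\nu$ with $y=0$, the valences being $6a_i$ \cite[Section 2]{e1}. The case $\cD=0$ reads as follows.

\begin{corollary}\label{tri}
Fix a list of irregular valences, each prime to $6$ or divisible by $6$, and not all divisible by $6$. In any genus, the top weight part of the generating function of triangulations is quasimodular for $SL_2(\Z)$. If one such triangulation exists, the weighted number with $2\nu$ triangles is asymptotic to $c\,\nu^{n_0}\sigma_{m-1}(\nu)$ for some $c>0$.
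\end{corollary}

In Section \ref{fock}, we write $H_a(y)$ as a sum over partitions, as in \cite{eo2,e1}. In Section \ref{leading}, we compute the leading terms of the characters in this sum.

In Section \ref{vertex}, we identify the functions being summed with an irreducible representation of $\widehat{\mathfrak{sl}}_N$, and evaluate the sums by a recursion which is covariant under $S$. In Section \ref{modular}, we match this action of $S$ with the Fourier transform on the groups $E^u$. This is the main new step, and proves Theorem \ref{main}(2).

In Section \ref{asymp}, we estimate growth at the cusps and finish the proofs. The appendix checks the results numerically.

\section{Hurwitz theory and the half-infinite wedge}\label{fock}

\subsection{Diagrams and cores}
A {\it diagram} $\lambda\subset\Z+\frac12$ of {\it charge} $C$ is a set $\{\lambda_i-i+\frac12+C\}$, where $(\lambda_i)$ is a partition, of size $|\lambda|$. Its elements are {\it beads}. We identify partitions with diagrams of charge zero. Fock space has an orthonormal basis of wedges $v_\lambda$. Let $\psi_s$ be exterior multiplication by the slot $s$, let $\psi_s^*$ be its adjoint, let $R$ be translation by $1$, and put $\alpha_n=\sum_s\psi_{s-n}\psi_s^*$. The boson-fermion correspondence \cite[Chapter 14]{kac} states that
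\begin{equation}\label{bf}
\begin{aligned}
\psi(z):=\textstyle\sum\psi_sz^s&=z^{C-1/2}R\;e^{\sum z^n\alpha_{-n}/n}\,e^{-\sum z^{-n}\alpha_n/n},\\
\psi^*(z):=\textstyle\sum\psi^*_sz^{-s}&=R^{-1}z^{1/2-C}\,e^{-\sum z^n\alpha_{-n}/n}\,e^{\sum z^{-n}\alpha_n/n},
\end{aligned}
\end{equation}
with sums over $n>0$.

Let $t\mid N$. The {\it runner} $b\bmod t$ consists of the slots with $s+\frac12\equiv b$. We write $\psi_b(z)$ and $\psi_b^*(z)$ for the corresponding parts of the two fields. Sliding all beads down their runners gives the {\it $t$-core} $\eta$ of $\lambda$. Let $s_b$ be the lowest empty slot of $\eta$ on runner $b$, and define a sign by $\psi_{s_b}v_\eta=\varepsilon_{b/t}(\lambda)v_{\eta\cup s_b}$. Define power sums by
$$\sum_{s\in\lambda\text{ on runner }b}e^{\epsilon s}=\frac1{t\epsilon}+\sum_{k\geq0}\p_k^{b/t}(\lambda)\frac{\epsilon^k}{k!},$$
so that $\p_0^{b/t}=s_b/t-\frac12$. Put
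$$\p_k=\p_k^{0/1},\qquad\p_k^r=\sum_b\zeta^{rb}\p_k^{b/N},\qquad\varphi_{b/t}(x)=-\p_0^{b/t}\log x+\sum_{k\geq1}\frac{\p_k^{b/t}}{kx^k}.$$
A tilde means that the average over $b$ has been subtracted. Thus $\tilde\p_k^{b/t}=\p_k^{b/t}-\p_k/t$ is a combination of the $\p_k^r$ with $r\neq0$ and $tr=0$ in $\Z/N$. On diagrams with a given $t$-core, the $\p_k^{b/t}$ with $k\geq1$ are algebraically independent.

\begin{definition}
Let $x_1>x_2>\cdots$ be the beads of $\lambda$ on runner $b$. Set
$$\Delta_t(\lambda)=\langle v_\lambda|e^{\alpha_{-t}/t}v_\eta\rangle,\qquad
G_{b/t}(x,\lambda)=t^{(x-s_b)/t}\,\Gamma\Big(\frac{x-s_b}t+1\Big)\prod_{i\geq1}\frac{x-s_b+it}{x-x_i}.$$
\end{definition}

The function $G_{b/t}$ has no zeroes, and its poles are simple and lie at the $x_i$. For a bead $s$ on runner $b$ we have $G_{b/t}(x,\lambda\setminus s)=(x-s)G_{b/t}(x,\lambda)$.

\begin{lemma}\label{bead}
We have $\Delta_t(\lambda)\neq0$. For every slot $x$ on runner $b$,
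$$\langle\psi_xv_\lambda|e^{\alpha_{-t}/t}\psi_{s_b}v_\eta\rangle=\Delta_t(\lambda)/G_{b/t}(x,\lambda).$$
As $x\to+\infty$, there is an expansion to all orders $G_{b/t}\sim\sqrt{2\pi/t}\,(x/e)^{x/t}e^{\varphi_{b/t}(x)}$.
\end{lemma}

\begin{proof}
The operator $e^{\alpha_{-t}/t}$ acts on each runner separately. Up to the sign of sorting the wedges by runners, $\Delta_t$ is therefore a product over $b$ of determinants
$$\det\Big(\frac1{t^{m_{ij}}m_{ij}!}\Big)_{i,j\leq l}=\frac{\prod_{i<j}(x_i-x_j)}{\prod_it^{m_{il}}m_{il}!},\qquad m_{ij}=\frac{x_i-s_b}t+j,\quad l\gg0.$$
Applying $\psi_x$ and $\psi_{s_b}$ keeps the sign, and adds a first row and column to one determinant. This multiplies it by $1/G_{b/t}(x,\lambda)$. For a core, the expansion is Stirling's series, because $\p_k^{b/t}=t^kB_{k+1}(s_b/t)/(k+1)$ with $B_{k+1}$ the Bernoulli polynomial. Moving a bead from $s$ to $s'$ multiplies both sides by $(x-s)/(x-s')$.
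\end{proof}

\subsection{The Frobenius formula}
For a polynomial $P$ in $\alpha_{-1},\alpha_{-2},\dots$ put
$${\bf g}^t_P(\lambda)=\frac{\langle v_\lambda|e^{\alpha_{-t}/t}Pv_\emptyset\rangle}{\Delta_t(\lambda)},\qquad W=\Delta_1^2\prod_{p\in X_N}\frac{\Delta_{t_p}}{\Delta_1}.$$
Let $\w$ equal $W$ on diagrams whose $N$-core has size zero, and vanish on the others. This is the weight $\w_N$ of \cite{e1}. For a function $Z$ on partitions and a subset $I\subset\{1,\dots,n\}$, define
$$\langle Z\rangle=\frac{\sum Z(\lambda)q^{|\lambda|/N}}{\sum\w(\lambda)q^{|\lambda|/N}},\qquad Z_I=W\prod_p{\bf g}^{t_p}_{P_{I,p}},\qquad P_{I,p}=\prod_{i\in I,\ p_i=p}\alpha_{-a_it_p}.$$
The Frobenius formula counts possibly disconnected covers with cycle types $\nu^p$ as
$$\sum_\lambda\Delta_1^2\prod_p\frac{\chi^\lambda(\nu^p)}{\mathfrak z(\nu^p)\Delta_1},$$
where $\mathfrak z$ is the order of the centralizer and $\chi^\lambda(\nu)=\langle v_\lambda|\prod\alpha_{-\nu_i}v_\emptyset\rangle$. Suppose that $\nu^p$ has labelled parts $n_i$ and $j$ unlabelled parts equal to $t$. The labels replace $\mathfrak z(\nu^p)$ by $t^jj!\prod n_i$. Passing to connected covers, we get
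\begin{equation}\label{frob}
a_1\cdots a_n\,H_a(y)=[\kappa_1\cdots\kappa_n]\log\sum_I\kappa^I\langle Z_I\rangle,
\end{equation}
where the $\kappa_i$ are commuting variables of square zero.

\section{Leading terms of characters}\label{leading}

\subsection{Polynomial functions on diagrams}
Let $\alpha_k^{b/t}$ be the part of $\alpha_{kt}$ acting on runner $b$. To a vector $v$ of Fock space we attach the function
$$\sigma_t(v)(\lambda)=\Big\langle v_\eta\,\Big|\exp\Big(\sum_{b,\ k\geq1}\p_k^{b/t}(\lambda)\,\alpha_k^{b/t}/k\Big)v\Big\rangle.$$
This is the boson-fermion correspondence on each runner. It turns $\alpha_{-k}^{b/t}$ into multiplication by $\p_k^{b/t}$, and $\alpha_k^{b/t}$ into $k\,\partial/\partial\p_k^{b/t}$. For a function $F$ which is polynomial on each core, define $F(\lambda\pm[x]_b)$ by adding or removing a bead on runner $b$ of the core, and substituting $\p_k^{b/t}\pm x^k$ for $\p_k^{b/t}$. With $z=x^{-1/t}$, formula (\ref{bf}) on one runner gives
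\begin{equation}\label{runner}
\begin{aligned}
\sigma_t(\psi_b^*(z)v)(\lambda)&=\varepsilon_{b/t}(\lambda)\,x^{1/2}e^{-\varphi_{b/t}(x)}\,\sigma_t(v)(\lambda+[x]_b),\\
\sigma_t(\psi_b(z)v)(\lambda)&=\varepsilon_{b/t}(\lambda-[x]_b)\,x^{1/2}e^{\varphi_{b/t}(x)}\,\sigma_t(v)(\lambda-[x]_b).
\end{aligned}
\end{equation}

Let $\mathcal Q_t$ be the image of the charge zero subspace. It consists of the functions on partitions which are polynomial on each $t$-core and are supported on finitely many cores. Grade it by
$$\wt\p_k=k+1,\qquad\wt\tilde\p_k^{b/t}=k,\qquad\wt(\text{indicator of the core }\eta)=|\eta|/t.$$
Put $\Lambda^*=\C[\p_1,\p_2,\dots]$ and $M_t=\C[\alpha_{-n}:t\nmid n]$, with $\deg\alpha_{-n}=n/t$. The space $M_tv_\emptyset$ is the common kernel of the $\alpha_{kt}$, $k>0$. So $\sigma_t$ maps it onto the functions involving only the $\tilde\p$, and takes degree to weight. Thus $\mathcal Q_t=\Lambda^*\otimes M_t$. Define ${\bf x}_{a,j}\in\Lambda^*$, of weight $j$, by
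$$\sum_{j\geq0}{\bf x}_{a,j}x^{-j}=\exp\Big(-a\sum_{k\geq1}\p_kx^{-k-1}\Big).$$

\begin{proposition}\label{ops}
For each positive integer $l=at$ there is an operator $\sO_l$ on $\mathcal Q_t$ with ${\bf g}^t_{\alpha_{-l}P}=\sO_l\,{\bf g}^t_P$ and the following properties.
\begin{enumerate}
\item If $a\notin\Z$, then $\sO_l$ has weight at most $a$, with leading part $\sum_j{\bf x}_{a,j}\,\alpha_{(j-a)t}$.
\item If $a\in\Z$, then $\sO_l=F+\sO'$. Here $F\in\Lambda^*$ has weight at most $a+1$ and leading part $-{\bf x}_{a,a+1}/a$, and $\sO'$ has weight at most $a-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function ${\bf g}^t_1$ is the indicator of the empty core, so we may assume inductively that ${\bf g}={\bf g}^t_P\in\mathcal Q_t$. The adjoint of $\alpha_{-l}$ moves a bead $s$, say on runner $b$, to $s-l$. Apply Lemma \ref{bead} to $\lambda\setminus s$, at both $s$ and $s-l$. The contribution of $s$ to ${\bf g}^t_{\alpha_{-l}P}(\lambda)$ is
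$$\pm\frac{G_{b/t}(s,\lambda\setminus s)}{G_{(b-l)/t}(s-l,\lambda\setminus s)}\;{\bf g}(\lambda-[s]_b+[s-l]_{b-l}),$$
where the sign is $\varepsilon_{b/t}\varepsilon_{(b-l)/t}$ evaluated at $\lambda\setminus s$. The numerator is the residue of $G_{b/t}(x,\lambda)$ at $s$. Also $G_{b/t}(x,\lambda)/G_{(b-l)/t}(x-l,\lambda)$ is a rational function, with poles only at such beads. We sum its residues by expanding at infinity, and obtain
\begin{equation}\label{res}
(\sO_l{\bf g})(\lambda)=\gamma\sum_b\pm[x^{-1}]\;c(x)\,e^{\tilde\varphi_{b/t}(x)-\tilde\varphi_{(b-l)/t}(x-l)}\,{\bf g}(\lambda-[x]_b+[x-l]_{b-l}).
\end{equation}
Here $\gamma=1$ if $t\nmid l$, while $\gamma=-1/l$ and the signs are positive if $t\mid l$. The remaining factor is
$$c(x)=\frac{(x/e)^{x/t}}{((x-l)/e)^{(x-l)/t}}\exp\Big(\frac1t\sum_{k\geq1}\frac{\p_k}k\big(x^{-k}-(x-l)^{-k}\big)\Big).$$
For $t=1$ and $P=1$ this is Frobenius's classical residue formula.

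Give $x$ weight $1$, so that taking $[x^{-1}]$ raises weight by $1$. The leading part of $c(x)$ is $x^a\sum{\bf x}_{a,j}x^{-j}$. The substitution in (\ref{res}) changes $\p_k$ by $(x-l)^k-x^k$, whose weight is smaller by $2$.

Suppose $t\nmid l$. Up to lower weight, we may replace $x-l$ by $x$ in all factors other than $c(x)$. By (\ref{runner}), their sum over $b$ is then the operator
$$x^{-1}\sum_b\psi_b(z)\psi^*_{b-l}(z)=x^{-1}\sum_{j\in\Z}x^{j-a}\alpha_{(j-a)t}.$$
Each summand on the left has weight $-1$, and (1) follows.

Suppose $t\mid l$. The exponent in (\ref{res}) has weight at most $-1$, and so does the vector field whose exponential translates the $\tilde\p$. Both sum to zero over $b$. Hence $\sO_l$ differs from $F=-\frac1a[x^{-1}]c(x)$ by an operator of weight at most $a-1$.
\end{proof}

\subsection{Combining the orbifold points}
We now allow all charges. The {\it class} of a diagram is its $N$-core modulo translation by $N$, or equivalently the list of values $\p_0^r$, $r\neq0$.

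\begin{definition}
Let $\cP'$ be the span of the functions $W\cdot{\bf 1}_{\rm class}\cdot F$, where $F$ is a polynomial in the $\p_k^r$ with $k\geq1$, $r\neq0$. Give $\p^r_k$ weight $k$, and $W\cdot{\bf 1}_{\rm class}$ weight $\sum_p|\eta_p|/t_p$, where $\eta_p$ is the $t_p$-core. Set $\cP=\Lambda^*\otimes\cP'$.

Let $M=\bigotimes_pM_{t_p}$, and let $U$ have basis $e_c$, $c\in\Z/N$. Define a graded map $\Phi\colon M\otimes U\to\cP'$ by
$$\Phi\big({\textstyle\bigotimes_p}P_p\otimes e_c\big)=W\prod_p\sigma_{t_p}(P_pR^Cv_\emptyset)$$
on diagrams of charge $C\equiv c$, and by zero on the others. Extend it $\Lambda^*$-linearly.
\end{definition}

For $y\in E$ over $p$ and $a\in\frac1{t_p}\Z\setminus\Z$, let $\alpha_a(y)$ denote $\alpha_{at_p}$ acting on the factor $p$ of $M$. By Proposition \ref{ops}, $Z_I$ is the restriction to partitions of an element of $\cP$. Its weight is at most $\sum_Ia_i$ plus the number of untwisted $i\in I$, and its part of that weight is
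\begin{equation}\label{top}
\overline Z_I=\prod_{i\in I\ {\rm untwisted}}\frac{-{\bf x}_{a_i,a_i+1}}{a_i}\cdot\Phi\Big(\prod_{i\in I\ {\rm twisted}}\Big(\sum_j{\bf x}_{a_i,j}\,\alpha_{j-a_i}(y_i)\Big)1\otimes e_0\Big).
\end{equation}

The space $\cP'$ carries operators which add a distant bead. For $Z\in\cP'$, define $\mathsf B_b(x)Z$ by the expansion
$$Z(\lambda\cup x)\sim c_Nx^{-1}\,(\mathsf B_b(x)Z)(\lambda),\qquad c_N=\frac1{2\pi}\prod_p\sqrt{t_p}=\frac N\pi\sin\frac\pi N,$$
as $x\to+\infty$ on runner $b\bmod N$. Since $\sum_p(1-1/t_p)=2$, the powers of $x/e$ in Lemma \ref{bead} cancel, leaving
\begin{equation}\label{B}
\mathsf B_b(x)(WF)(\lambda)=W(\lambda)\,F(\lambda+[x]_b)\prod_p\varepsilon_{b/t_p}\,x^{(1-1/t_p)/2}e^{-\tilde\varphi_{b/t_p}(x)}.
\end{equation}
The $p$th factor starts with $x^{(s_b-C-1/2)/t_p}$, and adding the bead increases $|\eta_p|$ by $s_b-C-\frac12$. So the coefficient of $x^k$ in $\mathsf B_b(x)$ is an operator on $\cP'$ of weight $-k$.

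\section{Vertex operators and their traces}\label{vertex}

\subsection{A second Fock space}
In \cite{eo2,e1,e2}, the weight of a partition is realized as a diagonal entry of a vertex operator. We extend this to all of $\cP'$ at once.

Let $\theta_{b,i}$ and $\theta^*_{b,i}$, for $b\in\Z/N$ and $i\in\Z$, be canonical fermions. They act on a Fock space $\F$, whose vacuum $\Omega$ is killed by $\theta_{b,i}$ for $i<0$ and by $\theta_{b,i}^*$ for $i\geq0$. Let $\deg\theta_{b,i}=i=-\deg\theta^*_{b,i}$. We identify $U$ with the degree zero part of the charge one subspace $\F_1$, by $e_b=N^{1/N}\theta_{b,0}\Omega$. The group $GL(U)$ acts on $\F$, fixing $\Omega$. For real $w\neq0$ put
$$\Psi_b(w)=|w|^{-1/N}\sum_i\theta_{b,i}w^i,\qquad\Psi_b^*(w)=\frac{|w|^{1/N}}N\sum_i\theta^*_{b,i}w^{-i-1}.$$
In this section runners are taken mod $N$, and $\psi^+=\psi$, $\psi^-=\psi^*$, and likewise for $\Psi$.

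\begin{lemma}\label{Y}
There is a linear map $Y$ from $\F$ to matrices indexed by diagrams, with
$$Y(\Omega)=\mathfrak V:=R^{-1}e^{-\sum_{k>0}\alpha_{-kN}/kN}\,e^{\sum_{k>0}\alpha_{kN}/kN}$$
and the following property. Multiply $Y(v)$ on either side by fields $\psi^\pm_b(z_i)$. Each entry of the product is $\prod z_i^{1/2}|z_i^N-1|^{\mp1/N}$ times a rational function. Its expansion about $z_i=1$ is given by the rules
$$\psi^\pm_b(e^w)Y(v)=Y(\Psi^\pm_b(w)v)\ \ (w>0),\qquad Y(v)\psi^\pm_{b+1}(e^w)=(-1)^{{\rm charge}(v)}Y(\Psi^\pm_b(w)v)\ \ (w<0).$$
Apart from $0$ and $\infty$, the poles lie at $z_i^N=1$, and at $z_i^N=z_j^N$ for pairs which become $\Psi_b,\Psi_b^*$ with the same $b$.
\end{lemma}

\begin{proof}
Normal ordering with (\ref{bf}) gives
$$(z^N-1)^{\pm1/N}\psi_b^\pm(z)\,\mathfrak V=\mathfrak V\,(1-z^N)^{\pm1/N}\psi^\pm_{b+1}(z),$$
where the left prefactor is expanded at $\infty$ and the right one at $0$. Call the rescaled field $\phi_b^\pm(z)$ on either side. On both sides, the only non-zero anticommutator is $\{\phi_b^+(z),\phi_b^-(z')\}=\sum(z/z')^s$, summed over runner $b+1$. It is killed by $z^N-z'^N$.

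Take an entry of a product of $\mathfrak V$ and several $\phi$'s, and multiply it by one such factor for each pair $\phi_b^+,\phi_b^-$. The result is independent of the order of the operators, up to the sign of the permutation of the $\phi$'s. Its exponents in $z_i$ are bounded above when $\phi(z_i)$ stands first, and below when it stands last. So it is $\prod z_i^{1/2}$ times a Laurent polynomial.

Define $Y(\Psi^\pm_{b_1}(w_1)\cdots\Psi^\pm_{b_l}(w_l)\Omega)$ as the expansion of $\psi^\pm_{b_1}(e^{w_1})\cdots\psi^\pm_{b_l}(e^{w_l})\mathfrak V$ for $1\gg w_1\gg\dots\gg w_l>0$. This function is alternating in the fields. For a pair $\psi_b,\psi_b^*$, its polar part along $w_i=w_j$ is $1/(N(w_i-w_j))$ times the function with that pair deleted. So the definition respects the anticommutation relations. It respects the vacuum conditions, because the rational factor has no pole along $z_l=1$. The stated properties follow by leaving some variables unexpanded and moving those fields to either end.
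\end{proof}

Define $A,B\in GL(U)$ by $Ae_b=\zeta^be_b$ and $Be_b=e_{b-1}$. For $\mu\in{\rm End}\,U$, define fields depending linearly on a polynomial $f(x)$ by
$$\sW_\mu[x^k](w)=k!\,[\epsilon^k]\sum_{b,b'}\mu_{bb'}\Psi_b(w+\tfrac\epsilon2)\Psi^*_{b'}(w-\tfrac\epsilon2).$$
Only integer powers of $w$ occur, and the coefficient of $w^j$ has degree $j+k+1$. Conjugation by $GL(U)$ acts on the index $\mu$. On the first Fock space, put
$$\cE_l^r[f]=\sum_s\zeta^{r(s+1/2)}f(s-\tfrac l2)\,\psi_{s-l}\psi_s^*\quad(l\neq0),\qquad\cE_0^r[x^k]=\p_k^r.$$
Let $\mu=B^cA^r$. Lemma \ref{Y}, applied to $\sum_b\zeta^{rb}\psi_{b-c}(e^{w+\epsilon/2})\psi_b^*(e^{w-\epsilon/2})$, shows that
\begin{equation}\label{three}
\sum_{l\equiv c}e^{-lw}\cE^r_l[f]\,Y(v),\qquad Y(\sW_\mu[f](w)v),\qquad\zeta^{-r}\sum_{l\equiv c}e^{-lw}Y(v)\,\cE_l^r[f]
\end{equation}
are the expansions of one rational function of $e^w$ at $\infty$, $1$ and $0$. Its other poles are at $N$th roots of unity. For $l\equiv c$ these contribute equally to the residue theorem, which gives
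\begin{equation}\label{comm}
\cE_l^r[f]\,Y(v)-\zeta^{-r}Y(v)\,\cE^r_l[f]=N\Res_{w=0}e^{lw}\,Y(\sW_\mu[f](w)v).
\end{equation}

\subsection{Diagonal entries}
Rescale the fermions to
$$\hat\theta_{b,i}=\Gamma(i+1-\tfrac1N)\,\theta_{b,i},\qquad\hat\theta^*_{b,i}=\theta^*_{b,i}/\Gamma(i+1-\tfrac1N).$$
For traceless $\mu$, put
$$J(\mu,x)=\sum_kJ_k(\mu)x^k,\qquad J_k(\mu)=\sum_{b,b',i}\mu_{bb'}:\!\hat\theta_{b,i-k}\hat\theta^*_{b',i}\!:.$$
This is the standard level one action of $\widehat{\mathfrak{sl}}_N$ on $\F$. The submodule $L\subset\F_1$ generated by $U$ is irreducible \cite[Chapter 14]{kac}, and is stable under $GL(U)$. Let $\mathsf e_{b,b'}$ be the matrix units. The $J_k(\mathsf e_{b-1,b})$ generate $\widehat{\mathfrak{sl}}_N$. For $v\in\F_1$, let $\diag v$ be the function $\lambda\mapsto\langle v_\lambda|Y(v)v_\lambda\rangle$.

\begin{proposition}\label{iso}
The map $\diag\colon L\to\cP'$ is a graded isomorphism, with $\diag e_c=\Phi(1\otimes e_c)$. Under it, $J(\mathsf e_{b-1,b},x)=\mathsf B_b(x)$, and for $r\neq0$
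\begin{equation}\label{JA}
J(A^r,x)=(1-\zeta^{-r})\sum_{k\geq0}\p_k^rx^{-k}+\frac N{1-\zeta^r}\sum_{k\geq1}kx^k\frac\partial{\partial\p_k^{-r}}.
\end{equation}
\end{proposition}

\begin{proof}
{\it Multiplication.} For $k\geq0$ and $r\neq0$,
$$N\Res\sW_{A^r}[x^k]=N\Res\sum_b\zeta^{rb}\,\partial_w^k\Psi_b\cdot\Psi_b^*=J_{-k}(A^r).$$
So (\ref{comm}) with $l=0$ gives, for all $v\in\F_1$,
\begin{equation}\label{mult}
\diag(J_{-k}(A^r)v)=(1-\zeta^{-r})\,\p_k^r\diag v.
\end{equation}

{\it Adding a bead.} Let $x$ be an empty slot of $\lambda$ on runner $b$. Then $(\diag v)(\lambda\cup x)$ is the coefficient of $z^{-x}z'^x$ in the $(\lambda,\lambda)$ entry of $\psi_b^*(z)Y(v)\psi_b(z')$. By Lemma \ref{Y}, this entry is $(1-z^{-N})^{1/N-j}(1-z'^N)^{-1/N-j}$ times a Laurent polynomial in $z^{1/2},z'^{1/2}$, for some integer $j$. The binomial theorem shows that, for all such $x$,
\begin{equation}\label{rat}
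(\diag v)(\lambda\cup x)=(\text{rational function of }x)\cdot\mathcal G(x),\qquad\mathcal G=\frac{G_{(b-1)/N}\,G_{(b+1)/N}}{G_{b/N}^2},
\end{equation}
the right side being read as one meromorphic function.

The expansion of the entry at $z=z'=1$ is that of $Y(\Psi_{b-1}(w')\Psi_b^*(w)v)$. By Darboux's method in each variable, the asymptotic expansion of the coefficient is obtained by replacing each $|w|^{-\nu}$ and $|w'|^{-\nu}$ by $Nx^{\nu-1}/\Gamma(\nu)$. This turns $\Psi_b^*$ into $\sum\hat\theta^*_{b,i}x^{i-1/N}$. Since $w'<0$, the reflection formula shows that it turns $\Psi_{b-1}$ into $c_N\sum\hat\theta_{b-1,i}x^{-i-1+1/N}$. Hence
\begin{equation}\label{add}
(\diag v)(\lambda\cup x)\sim c_Nx^{-1}\diag(J(\mathsf e_{b-1,b},x)v)(\lambda).
\end{equation}

{\it The vectors $e_c$.} The formula for $\diag e_c$ is Proposition 5.1 of \cite{e1}. We include a proof because the signs matter here. By (\ref{mult}) with $k=0$, the function $\diag e_c$ is supported on the class of the vacua of charge $\equiv c$. On these vacua it equals $1=W$, by (\ref{bf}). So it suffices to show that $(\diag e_c)/W$ is unchanged when a bead $x$ slides along its runner.

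Let $\lambda\cup x$ lie in this class. The boson-fermion correspondence in $\F$ gives
$$J(\mathsf e_{b-1,b},x)e_c=x^{\delta_{b,c}-\delta_{b-1,c}-1}\exp\Big(\sum_{k\geq1}\frac{J_{-k}(\mathsf e_{b-1,b-1}-\mathsf e_{b,b})}{kx^k}\Big)v'$$
for a vector $v'$ independent of $x$. On $\lambda$ we have $2\p_0^{b/N}-\p_0^{(b-1)/N}-\p_0^{(b+1)/N}=\delta_{b,c}-\delta_{b-1,c}-2$. So (\ref{mult}) and (\ref{add}) show that $(\diag e_c)(\lambda\cup x)$ is asymptotic to a constant times $\exp(\varphi_{(b-1)/N}-2\varphi_{b/N}+\varphi_{(b+1)/N})$. The same holds for $\mathcal G$, so the rational function in (\ref{rat}) is constant.

On the other hand, for every integer $j$ and each of the four orbifolds,
$$2+\sum_p({\bf 1}_{t_p\mid j}-1)=2\cdot{\bf 1}_{N\mid j}-{\bf 1}_{N\mid j-1}-{\bf 1}_{N\mid j+1}.$$
Gauss's multiplication formula makes $G_{b/t}$ a constant times $\prod_{b'\equiv b\,(t)}G_{b'/N}$. By Lemma \ref{bead}, $W(\lambda\cup x)$ is therefore also a constant times $\mathcal G(x)$. The sign relating $\psi_xv_\lambda$ to $v_{\lambda\cup x}$ enters it squared. This proves the formula for $\diag e_c$.

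{\it Conclusion.} By (\ref{add}), $\diag$ is a graded map from $L$ into $\cP'$ which takes $J(\mathsf e_{b-1,b},x)$ to $\mathsf B_b(x)$. Its kernel is a proper submodule, hence zero. Its image is stable under multiplication by the $\p_k^r$. The leading coefficient of (\ref{B}) removes a bead from any chosen runner of a class, and every class is reached in this way. So the image is $\cP'$. Finally, for $k>0$ the operator $J_k(A^r)$ preserves classes and lowers weight, so it kills each $W\cdot{\bf 1}_{\rm class}$. The relations $[J_k(A^r),J_{-k'}(A^{r'})]=Nk\,\delta_{k,k'}\delta_{r,-r'}$ then give (\ref{JA}).
\end{proof}

From now on we identify $L$ with $\cP'$.

\subsection{A recursion for the traces}
The recursion below is of the kind introduced by Zhu \cite{zhu}. The twist by $A$ and $B$ is that of the twisted WZW model \cite{kt}, and recursions with zero modes inserted are studied in \cite{ak}.

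Let $\xi_1,\xi_2,\dots$ be formal variables with $\wt\xi_k=-k-1$, and write $\partial_k=\partial/\partial\xi_k$. Let $\mathsf Q=q^{|\lambda|/N}e^{\sum\xi_k\p_k}$, viewed also as a diagonal operator. Summing over partitions, put
$$\cZ=\sum\w\,\mathsf Q,\qquad\langle Z\rangle_\xi=\cZ^{-1}\sum Z\,\mathsf Q,\qquad\pi(v)=\langle\diag v\rangle_\xi.$$
Then
\begin{equation}\label{deriv}
\langle\p_kZ\rangle_\xi=(\partial_k+\partial_k\log\cZ)\langle Z\rangle_\xi.
\end{equation}

For $\mu$ proportional to $B^cA^r$, define the Kronecker function
$$K_\mu(w)=N\sum_{l\equiv c}\frac{e^{-lw}}{1-\zeta^{-r}q^{l/N}},$$
where for $\mu=1$ the summand $l=0$ is replaced by $\frac12$. If $(r,c)\neq(0,0)$, it continues to the unique function with simple poles on $\frac{2\pi i}N(\Z+\tau\Z)$, residue $1$ at $0$, and multipliers $\zeta^{-c}$ and $\zeta^{-r}$ under the two generators. So its $w^{j-1}$ coefficient is a modular form of weight $j$ for $\Gamma(N)$. Comparing multipliers shows that $S$ acts on the coefficients by $(r,c)\mapsto(c,-r)$. The $w^{j-1}$ coefficient of $K_1-1/w$ is a multiple of the level one Eisenstein series $E_j$. Define $h\in GL(U)$ by $he_b=\sum_c\zeta^{-bc}e_c$. Then
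\begin{equation}\label{h}
hA^{-1}h^{-1}=B,\qquad hBh^{-1}=A,\qquad K_\mu|S=K_{h\mu h^{-1}}.
\end{equation}
Finally, put
$$\tilde\xi(x,l)=\sum_k\xi_k\frac{(x+\frac l2)^k-(x-\frac l2)^k}l,\qquad\sK_\mu(w)=\exp\big(N\tilde\xi(x,-\partial_w)D\big)K_\mu(w).$$
With $\wt x=1$ and $\wt w=-1$, the series $\sK_\mu$ is homogeneous of weight $1$.

\begin{lemma}\label{zhu}
Let $v\in\F_1$, $\mu=B^cA^r$ and $k\geq0$, and set $\partial_0=0$. As Laurent series in $w$,
\begin{equation}\label{rec}
\pi\big(\sW_\mu[x^k](w)v\big)=\delta_{\mu,1}\,\cZ^{-1}\partial_k(\cZ\pi(v))+\Res_{w'=0}\pi\big(\sW_\mu[x^k\sK_\mu(w-w')](w')v\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\Xi_l=q^{l/N}e^{l\tilde\xi(x,l)}$, so that $\cE_l^r[f]\,\mathsf Q=\mathsf Q\,\cE_l^r[f\Xi_l]$. Multiply (\ref{comm}) by $\mathsf Q$ and take the trace in charge zero. Cyclicity is valid because the energy eigenspaces are finite-dimensional. Unless $l=r=0$, it gives
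$$\cZ^{-1}\tr\mathsf Q\,\cE_l^r[f]Y(v)=N\Res_{w'=0}e^{lw'}\,\pi\Big(\sW_\mu\Big[\frac f{1-\zeta^{-r}\Xi_l}\Big](w')v\Big).$$
Multiply by $e^{-lw}$ and sum over $l\equiv c$. Each coefficient in $q$ and $\xi$ is rational in $e^w$, and we expand it at $w=0$ using (\ref{three}). The term $l=r=0$ gives the derivative in (\ref{rec}). The constant inserted in $K_1$ is harmless, since $\Res\pi(\sW_1[f]v)=0$ by (\ref{comm}).
\end{proof}

\begin{proposition}\label{trace}
Put $\Pi(v)=\sum_b\pi(B^bv)e_b$ for $v\in\F_1$.
\begin{enumerate}
\item The map $\Pi$ takes values in $U\otimes QM[[\xi]]$, sends degree to weight, and commutes with $A$ and $B$. It satisfies $\Pi(v)|S=h^{-1}\Pi(hv)$.
\item The series $\partial_k\log\cZ$ lies in $QM[[\xi]]$, has weight $k+1$, and is fixed by $S$.
\end{enumerate}
In particular, the bracket $\langle\,\cdot\,\rangle\colon\cP\to QM$ preserves weight.
\end{proposition}

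\begin{proof}
The map $\Pi$ is the identity on $U$. It satisfies (\ref{rec}), because conjugation by $B$ multiplies $\sW_\mu$ by a scalar.

The coefficients of $w^j$, $j\geq0$, in the $\sW_\mu[1](w)$ are the creation operators for the standard action of $\widehat{\mathfrak{gl}}_N$ through the $\theta$'s. They generate $\F_1$ from $U$. Take $k=0$ in (\ref{rec}). At a given order in $\xi$, the right side involves only vectors of degree at most $\deg v$, or terms of $\Pi$ of lower order in $\xi$. So $\Pi$ is determined by induction, first on the order and then on the degree. The recursion is homogeneous with coefficients in $QM$, which proves the assertions about values and weights.

The maps $A^{-1}\Pi A$ and $B^{-1}\Pi B$ obey the same recursion as $\Pi$. By (\ref{h}), $\Pi|S$ obeys the same recursion as $h^{-1}\Pi h$. All these maps are the identity on $U$, and (1) follows.

For (2), take $\mu=1$, $v=e_0$ and the coefficient of $w^0$ in (\ref{rec}). This writes $(\partial_k\log\cZ)\,v$ in terms of $\Pi$, $\sW_1$ and $K_1$, and the same formula holds for every $v\in U$. Now use (1), together with the facts that $\sW_1$ commutes with $h$ and $K_1|S=K_1$. The last assertion follows from Proposition \ref{iso} and (\ref{deriv}).
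\end{proof}

\section{The modular transformation}\label{modular}

It remains to see which operator on $M$ corresponds to $h$. We characterize $\Phi$ by vertex operators which the Fourier transform permutes.

\subsection{Vertex operators on the orbifold points}
Let $\beta(u,y)$ be a function of $u\in\langle\zeta\rangle\setminus\{1\}$ and $y\in E^u$, invariant under $y\mapsto\zeta y$. For $a\in\frac1N\Z\setminus\Z$ and $u=e(-a)$, put $\alpha_a[\beta]=\frac1N\sum_{y\in E^u}\beta(u,y)\alpha_a(y)$. Define
$$\fW_\beta(x)=\exp\Big(-\sum_{a>0}\frac{x^{-a}}a\alpha_{-a}[\beta]\Big)\exp\Big(\sum_{a>0}\frac{x^a}a\alpha_a[\beta]\Big).$$
Let $\fW_{A^{\pm1}}$ and $\fW_B$ be the averages of $\fW_\beta$ over $(j,y_0)\in\Z/N\times E^\zeta$, where respectively
\begin{equation}\label{roots}
\beta=(1-u^{\pm1})\,u^j\,\delta_{y,y_0}\qquad\text{and}\qquad\beta=u^j\,e((y,y_0)_u).
\end{equation}

\begin{proposition}\label{inter}
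For $\mu=A,A^{-1},B$ we have $\Phi\circ(\fW_\mu(x)\otimes\mu)=J(\mu,x)\circ\Phi$.
\end{proposition}

\begin{proof}
Let $r=\pm1$ and $z=\zeta^jx^{-1/N}$, and consider the factor of $M$ belonging to $y_0$. By (\ref{bf}), in charge $C$,
$$\zeta^{rC}\fW_\beta(x)=(1-\zeta^{-r})\,\zeta^{r/2}\psi(\zeta^rz)\psi^*(z).$$
Averaging over $j$ keeps the terms which preserve each runner. Under $\sigma_N$, the average is
$$(1-\zeta^{-r})\Big(\sum_{k\geq0}\p_k^rx^{-k}+N\sum_{k\geq1}kx^k\frac\partial{\partial\p_k^{-r}}\Big),$$
acting on that one factor of the product which defines $\Phi$. The factors with $t_p<N$ do not involve $\p_k^{-r}$. By the Leibniz rule, averaging over $y_0$ gives the derivative of the whole product, divided by $|E^\zeta|=(1-\zeta^r)(1-\zeta^{-r})$. This is (\ref{JA}).

For $\mu=B$, define operators $\fW_{t,l}$ on $M_t$ by
$$\sum_l\fW_{t,l}\,z^{-l}=\exp\Big(-\sum_{l>0,\ t\nmid l}\frac{z^l}l\alpha_{-l}\Big)\exp\Big(\sum_{l>0,\ t\nmid l}\frac{z^{-l}}l\alpha_l\Big).$$
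At $z=1$ this is the operator $\fW_t$ of \cite{e1}. Let $P\in M_t$, and apply $\psi^*(x^{-1/t})$ to $PR^{C+1}v_\emptyset$. We compute the result both by (\ref{bf}) and by (\ref{runner}), recalling that $\sigma_t$ turns $\alpha_{-kt}$ into $\p_k$. For $\lambda$ of charge $C$ this gives
$$\sum_{l\equiv b-C-1\ (t)}x^{l/t}\,\sigma_t(\fW_{t,l}PR^Cv_\emptyset)(\lambda)=\varepsilon_{b/t}\,x^{(1-1/t)/2}e^{-\tilde\varphi_{b/t}(x)}\,\sigma_t(PR^{C+1}v_\emptyset)(\lambda+[x]_b).$$
Take the product over $p$, multiply by $W$, and sum over $b\bmod N$. By (\ref{B}), the right side becomes $J(B,x)\Phi$. The left side becomes $\Phi\circ(\fW\otimes B)$, where
$$\fW=\sum_{(l_p)}\bigotimes_px^{l_p/t_p}\fW_{t_p,l_p}$$
is summed over the $(l_p)$ which are congruent, modulo the $t_p$, to a common integer.

This condition is imposed by averaging $\prod\omega_p^{-l_p}$ over the group of all $(\omega_p)$ with $\omega_p^{t_p}=1$ and $\prod\omega_p=1$. So $\fW$ is the average of $\fW_\beta$ over the functions $\beta(e(a),y)=\omega_p^{at_p}$, where $p$ is the image of $y$. There are $\frac1N\prod t_p=N|E^\zeta|$ of these. The definition of $Q_u$ gives
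$$e((y,y_0)_u)=u^{\,\delta_{y,-y_0}-\delta_{y,0}+1-\delta_{y_0,0}},$$
so the $N|E^\zeta|$ distinct functions on the right of (\ref{roots}) are of this form. Hence $\fW=\fW_B$.
\end{proof}

\subsection{The Fourier transform}
With $u=e(-a)$, define
$$\mathcal S\,\alpha_a(y)=\frac1{1-u^{-1}}\sum_{y'\in E^u}e(-(y,y')_u)\,\alpha_a(y').$$
The commutator $[\alpha_a(y),\alpha_{-a}(y')]$ equals $a\cdot\#\{j\in\Z/N:y=\zeta^jy'\}$. It is preserved by $\mathcal S$, because $Q_{u^{-1}}=-Q_u$ is $\zeta$-invariant and $|E^u|=|1-u|^2$. So $\mathcal S$ is a graded automorphism of $M$, and conjugation by it replaces $\beta$ in $\fW_\beta$ by its transform under the same kernel. This transform acts by
$$(1-u^{-1})u^j\delta_{y,-y_0}\ \longmapsto\ u^je((y,y_0)_u)\ \longmapsto\ (1-u)u^j\delta_{y,y_0}.$$
Therefore
\begin{equation}\label{SW}
\mathcal S\fW_{A^{-1}}\mathcal S^{-1}=\fW_B,\qquad\mathcal S\fW_B\mathcal S^{-1}=\fW_A,
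\end{equation}
exactly as in (\ref{h}).

\begin{proposition}\label{equi}
We have $\Phi\circ(\mathcal S\otimes h)=h\circ\Phi$, and $\Phi\circ(1\otimes\mu)=\mu\circ\Phi$ for $\mu=A,B$.
\end{proposition}

\begin{proof}
Let $\Phi'$ be $h^{-1}\Phi(\mathcal S\otimes h)$ or $\mu^{-1}\Phi(1\otimes\mu)$. It is graded, and agrees with $\Phi$ in degree zero. It satisfies Proposition \ref{inter} for $A^{-1}$ and $B$. In the first case this follows from (\ref{h}) and (\ref{SW}), and in the second from $BA=\zeta AB$. So the image of $\Phi-\Phi'$ is stable under all $J_k(A^{-1})$ and $J_k(B)$. These generate $\widehat{\mathfrak{sl}}_N$, since the iterated brackets of $A^{-1}$ with $B$ span the $\mathsf e_{b-1,b}$. The image is thus a submodule of $L$ which vanishes in degree zero. As $L$ is irreducible, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and of the upper bound in (1)]
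By (\ref{frob}), (\ref{top}) and Proposition \ref{trace}, $H_a(y)$ lies in $QM$ and has weight at most $\wt(a)$. Its top part is given by (\ref{frob}) with $\overline Z_I$ in place of $Z_I$, so it does not involve the untwisted $y_i$.

Let $P\in M$. The endomorphism $v\mapsto\Pi\Phi(P\otimes v)$ of $U$ commutes with $A$ and $B$. It is therefore a scalar, namely $\langle\Phi(P\otimes e_0)\rangle_\xi$. Propositions \ref{trace} and \ref{equi} now give
$$\langle\Phi(P\otimes e_0)\rangle_\xi\,|S=\langle\Phi(\mathcal SP\otimes e_0)\rangle_\xi.$$
By (\ref{deriv}) and Proposition \ref{trace}(2), this persists for $P\in\Lambda^*\otimes M$. In (\ref{top}), all the operators $\alpha_{j-a_i}(y_i)$ are transformed by the kernel belonging to $u_i$. So each $\langle\overline Z_I\rangle$ obeys the second formula of (\ref{law}). The kernel is a product over $i$, so the formula passes to the logarithm in (\ref{frob}).

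Finally, $2\pi\deg(\sigma)/N$ is the sum of the angles over the image of $0\in E$. Hence $\deg(\sigma)/N\equiv\sum_{y_i=0}a_i\equiv Q(y)$ modulo $1$. This is the formula for $T$.
\end{proof}

\begin{remark}\label{lower}
We have ${\bf x}_{a,0}=1$, and ${\bf x}_{a,a+1}+a\p_a$ is a polynomial in $\p_1,\dots,\p_{a-1}$. By triangularity, the functions (\ref{top}), for all lists of angles and positions, span $\Lambda^*\otimes\Phi(M\otimes e_0)$. This space is graded and contains every $Z_I$. So each homogeneous part of $\langle Z_I\rangle$ is a combination of top parts for other profiles, with coefficients computable from (\ref{res}). In this way (\ref{law}) determines the action of $SL_2(\Z)$ on the whole of $H_a(y)$.
\end{remark}

\section{Asymptotics}\label{asymp}

\subsection{Growth at the cusps}
We use a version of the growth polynomials of \cite{cmz}. Let $\ev\colon QM\to\C[\hbar]$ be the homomorphism which sends a modular form to its constant term, and $E_2$ to $-\frac1{24}-\frac\hbar2$. In weight $k$ we have $\ev(Df)=(k\hbar-\hbar^2\partial_\hbar)\ev f$. Let $I^j$ be spanned by the homogeneous $f$ such that $\hbar^j$ divides $\ev(f|\gamma)$ for all $\gamma\in SL_2(\Z)$, with $I^j=QM$ for $j\leq0$. Then $I^iI^j\subset I^{i+j}$ and $DI^j\subset I^{j+1}$.

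A form of weight $k>0$ is uniquely a sum $f=\sum_{i<k/2}D^if_i$, where $f_i$ is modular of weight $k-2i$, except that in weight $2$ it may contain $E_2$ \cite[Section 5]{zag}. If $f\in I^j$, then $f_i$ has no constant term at any cusp for $i<j$, and so is a cusp form. Cusp forms of weight $k$ have coefficients $O(\nu^{(k-1)/2+\epsilon})$ \cite{del,ds}. Hence, for $f\in I^j$ of weight $k$,
\begin{equation}\label{growth}
f(i\epsilon)=O(\epsilon^{j-k})\ \text{ as }\epsilon\to0,\qquad[q^\nu]f=O\big(\nu^{k-j-1+\epsilon}+\nu^{(k-1)/2+\epsilon}\big).
\end{equation}
The first bound comes from applying $\tau\mapsto-1/\tau$.

\subsection{Cumulants}
The following estimates extend those of \cite{eo1} for the elliptic curve. Let $\kappa'_1,\dots,\kappa'_l$ be new variables of square zero. Let $\cR$ be the ring of series in $\xi$ and $\kappa'$ whose coefficients in total degree $j$ lie in $I^j$. Replacing each such coefficient $f$ by $[\hbar^j]\ev f$ defines a homomorphism $\lead\colon\cR\to\C[[\xi,\kappa']]$. It kills $\partial_k\cR$. Given $F_1,\dots,F_l\in\Lambda^*$, put
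$$\langle Z\rangle_l=\frac{\langle Z\prod_{i\leq l}(1+\kappa_i'F_i)\rangle_\xi}{\langle\w\prod_{i\leq l}(1+\kappa_i'F_i)\rangle_\xi}.$$

\begin{lemma}\label{classical}
For $WG\in\cP$ we have $\langle WG\rangle_l\in\cR$. Moreover $\lead\langle WG\rangle_l$ depends only on the restriction of $G$ to the empty $N$-core, and is a ring homomorphism in this restriction.
\end{lemma}

\begin{proof}
Let $l=0$. The coefficients of $\sK_\mu$ lie in $\cR$, since each $\xi_k$ comes with a factor $D$. So the induction of Proposition \ref{trace} puts $\pi(v)$ and $\partial_k\log\cZ$ in $\cR$, and (\ref{deriv}) gives the first claim. For the second it suffices to show that
\begin{equation}\label{fact}
\lead\langle\p_k^{r'}Z\rangle_\xi=\lead\langle\p_k^{r'}\w\rangle_\xi\cdot\lead\langle Z\rangle_\xi\qquad(k\geq0),
\end{equation}
as the case $k=0$ excludes the other cores. For $r'=0$, this follows from (\ref{deriv}).

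For $r'\neq0$, put $\pi'(v)=\langle\p_k^{r'}\diag v\rangle_\xi$, which lies in $\cR$ by (\ref{mult}). Repeat the proof of Lemma \ref{zhu}, for $\sW_\mu[1]$, with $\p_k^{r'}$ inside the trace. For $j\equiv c$ we have
$$[\cE_j^r[f],\p_k^{r'}]=\cE_j^{r+r'}[f\varpi(x,j)],\qquad\varpi(x,j)=(x+\tfrac j2)^k-\zeta^{-r'c}(x-\tfrac j2)^k.$$
After a partial fraction decomposition, we find that $\pi'$ obeys the recursion of $\pi$, with the additional term
$$\frac1{1-\zeta^{-r'}}\Res_{w'=0}\pi\Big(\sW_{\mu'}\big[\varpi(x,-\partial_w)(\sK_\mu-\sK_{\mu'})(w-w')\big](w')v\Big),\qquad\mu'=\mu A^{r'}.$$
At $q=0$, the difference $K_\mu-K_{\mu'}$ vanishes if $c\neq0$. If $c=0$ it is a constant, and $\varpi(x,0)=0$. So the coefficients of $\varpi(x,-\partial_w)(K_\mu-K_{\mu'})$ have no constant term, and $\ev$ of their $i$th derivatives is divisible by $\hbar^{i+1}$. Thus $\lead$ kills the additional term. The functionals $\lead\pi'$ and $\lead\pi$ obey the same recursion, and both vanish on $e_b$ for $b\neq0$. They are therefore proportional, which is (\ref{fact}).

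Now induct on $l$. Formula (\ref{deriv}) holds for $\langle\,\cdot\,\rangle_{l-1}$, with $\langle\p_k\w\rangle_{l-1}$ in place of $\partial_k\log\cZ$. So $\langle F_lZ\rangle_{l-1}$ is obtained from $\langle Z\rangle_{l-1}$ by a differential operator in $\xi$ with coefficients in $\cR$, whose term of order zero is $\langle F_l\w\rangle_{l-1}$. If $V$ is its part of positive order, then
$$\langle Z\rangle_l=(1+\kappa_l'V)\langle Z\rangle_{l-1}\in\cR.$$
Only the first order part of $\kappa'_lV$ survives $\lead$. It is a derivation multiplied by an element of square zero, so adding it to the identity gives a ring homomorphism.
\end{proof}

\begin{proposition}\label{cumul}
The part of $H_a(y)$ of weight $k$ lies in $I^j$, where $j=\lceil(k-m)/2\rceil$, if some index is twisted. Otherwise it lies in $I^{j-1}$. If two twisted indices have different $p_i$, then $[\hbar^{n_0}]\ev\overline H_a(y)=0$.
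\end{proposition}

\begin{proof}
Give $\kappa_i$ weight $-a_i$ if $i$ is twisted, and $1-a_i$ if not. We claim that, for each $p$,
$$\prod_{p_i=p}(1+\kappa_i\sO_{a_it_p})\,{\bf g}_1^{t_p}=e^{\mathcal F_p}G_p.$$
Here $G_p\in\mathcal Q_{t_p}[\kappa]$ has weight at most $0$, while $\mathcal F_p\in\Lambda^*[\kappa]$ has weight at most $2$, vanishes at $\kappa=0$, and involves only untwisted $\kappa_i$.

Apply the factors one at a time. Moving $\sO_l$ past $e^{\mathcal F_p}$ multiplies $c(x)$ in (\ref{res}) by the exponential of the change in $\mathcal F_p$ under $\p_k\mapsto\p_k+(x-l)^k-x^k$. This exponential has weight at most $0$, and involves neither $b$ nor the $\tilde\p$. So the proof of Proposition \ref{ops} still applies. For twisted $i$, the conjugate of $\kappa_i\sO_l$ has weight at most $0$. For untwisted $i$ it is $\kappa_iF+\kappa_i\sO'$, with weights at most $2$ and $0$. Since $1+\kappa_iF+\kappa_i\sO'=e^{\kappa_iF}(1+\kappa_i\sO')$, the claim follows.

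Write $\sum_p\mathcal F_p=\sum_{i\leq l}\kappa^{J_i}F_i$, with $F_i\in\Lambda^*$. The logarithm in (\ref{frob}) is the value at $\xi=0$, $\kappa_i'=\kappa^{J_i}$ of
$$\log\Big\langle\w\prod_i(1+\kappa_i'F_i)\Big\rangle_\xi+\log\Big\langle W\prod_pG_p\Big\rangle_l.$$
The monomial $\kappa_1\cdots\kappa_n$ has weight $-m$. So a contribution to its coefficient which has degree $j$ in $\kappa'$ has weight at most $m+2j$. By Lemma \ref{classical}, it lies in $I^j$ if it comes from the second logarithm. The first logarithm contributes only if no index is twisted. Differentiating it in one $\kappa_i'$ shows that its contributions lie in $I^{j-1}$.

In weight $\wt(a)=m+2n_0$ we must have $j=n_0$, so the $G_p$ supply exactly the twisted $\kappa_i$. Apply $\lead$ to the second logarithm, coefficient by coefficient in $\kappa$. By Lemma \ref{classical} the result is a sum over $p$, whose $p$th term involves only the $\kappa_i$ with $p_i=p$. This gives the last assertion.
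\end{proof}

\subsection{Counting covers}
The lower bound we need is the usual lattice point count.

\begin{lemma}\label{count}
If $H_a(y)\neq0$, its value at $\tau=i\epsilon$ is $\gg\epsilon^{-d}$, and $\gg\epsilon^{-d-1}$ if no index is twisted.
\end{lemma}

\begin{proof}
Triangulate one cover geodesically, with vertices at the labelled points. The edge vectors satisfy one linear equation for each triangle, with coefficients in $\Z[\zeta]$. The solution space has complex dimension at least $2g-2+n=d$. These are period coordinates: the points of a small open cone about the given solution define flat surfaces with the same angles, and each surface occurs boundedly often.

Suppose the new edge vectors differ from the old ones by periods of $E$. Then the developing map again descends to a cover of $X_N$, with the $i$th point over $p_i$. Such solutions form a coset of a full lattice, on which the degree is quadratic. The automorphism groups fix a labelled point, so have bounded order. Hence the weighted number of covers of degree at most $N\nu$ is $\gg\nu^d$.

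If no index is twisted, start instead from an abelian differential with zeroes of orders $a_i-1$. Its stratum is non-empty, of dimension $d+1$. Count in the same way the differentials pulled back from $E$, with the $i$th point over $y_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Proposition \ref{cumul} and (\ref{growth}), every part of $H_a(y)$ of weight below $\wt(a)$ is $O(\epsilon^{1-d})$ at $\tau=i\epsilon$, or $O(\epsilon^{-d})$ if no index is twisted. Lemma \ref{count} then forces $\overline H_a(y)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mass}]
Note that $(\wt(a)-1)/2=d-(m+1)/2$. By Proposition \ref{cumul} and (\ref{growth}), the parts of lower weight contribute only to the error term. Write $\overline H_a=\sum D^if_i$. By uniqueness, each $f_i$ obeys (\ref{law}). Since $\overline H_a(y)\in I^{n_0}$, the $f_i$ with $i<n_0$ are cusp forms. These, the terms with $i>n_0$, and the cuspidal part of $f_{n_0}$ also go into the error term. Let $\Eis_a$ be the Eisenstein part of $f_{n_0}$. It has weight $m$, and its constant term is proportional to $[\hbar^{n_0}]\ev\overline H_a$. Proposition \ref{cumul} gives its support.

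Suppose that the $u_i$ generate $\langle\zeta\rangle$. A common image of the twisted $y_i$ then has order $N$, so the support lies in $\cD_0$. Translations by $E^\zeta$ are automorphisms of $X_N$, so $H_a$ is invariant under them. Hence the constant term is $c_a{\bf 1}_{\cD_0}$ for a scalar $c_a$. By (\ref{law}) this determines the constant terms at all cusps, and thus $\Eis_a$. If $H_a(y)\neq0$, then $c_a\neq0$ by Lemma \ref{count}. Translation invariance also shows that $Q$ is constant on $y+\cD_0$, so $y\in\cD_0^\perp$.

Let $g\geq1$, and let $n'=n-n_0$, so that $2\leq n'\leq m$. The subgroup $\cD_0$ is isotropic, and $\Eis_a$ is pulled back from $\cD'=\cD_0^\perp/\cD_0$. This group is killed by $6$, and its $2$-rank and $3$-rank are at most $2n'-4$. For $N=2,3$ this is immediate. For $N=4$, at least two $u_i$ have order $4$, because $\prod u_i=1$. For $N=6$, at least two have even order and at least two have order divisible by $3$.

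If $m=2$, then $\cD'=0$ and $\Eis_a(y)$ is a non-zero multiple of $E_2$, as required. If $m\geq3$, let $\rho$ be the Weil representation of $\cD'$. The usual Fourier expansion of an Eisenstein series shows that $[q^\nu]\Eis_a(y)$ is a fixed non-zero multiple of
$$\nu^{m-1}\sum_{c\geq1}c^{-m}\sum_{j\in(\Z/c)^\times}e(\nu j/c)\,\rho(\gamma_{c,j}^{-1})_{y,0},$$
where $\gamma_{c,j}$ has bottom row $(c,j)$. By \cite[Theorem 4.7]{sch}, the entries of $\rho(\gamma_{c,j})$ have absolute value $0$ or $(|\cD'[c]|/|\cD'|)^{1/2}$, where $\cD'[c]$ is the $c$-torsion. For $c=1$ none vanishes. We have $|\cD'[c]|^{1/2}\leq\gcd(c,6)^{m-2}$. So, relative to the term $c=1$, the remaining terms total at most
$$\sum_{c\geq2}\frac{\phi(c)\gcd(c,6)}{c^3}=\frac{120}{91}\cdot\frac{\zeta(2)}{\zeta(3)}-1<0.81,$$
with $\phi$ Euler's function and $\zeta(s)$ Riemann's. The main term therefore has size $\gg\nu^{d-1}$.
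\end{proof}

\begin{proof}[Proof of Corollary \ref{tri}]
Each twisted $u_i$ has order $6$, so $\cD=0$ and $1-u_i^{-1}=u_i$. Since $\prod u_i=1$, the representation (\ref{law}) is trivial. The number of odd valences is even, so $m$ is even. It is positive, because $m\geq\sum_{i\ {\rm twisted}}a_i$. Thus $\Eis_a$ is a multiple of $E_m$, and this multiple is non-zero if a triangulation exists.
\end{proof}

\appendix

\section{Two numerical checks}

Take $N=3$ and $a=(\frac13,\frac13,\frac23,\frac23)$, so that $\wt(a)=2$. The form $\overline H_a(0)$ has weight $2$ for $\Gamma_1(3)$, and so equals $c_1E_2(\tau)+c_3E_2(3\tau)$ for some constants. The prefactor in (\ref{law}) is $\frac19$, and $E_2(3\tau)|S=\frac19E_2(\tau/3)$. Only the three points of $\cD_0$ have a constant term. Comparing constant terms in (\ref{law}) gives
$$c_1+\tfrac19c_3=\tfrac39(c_1+c_3),\qquad\text{that is,}\qquad c_3=3c_1.$$
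The appendix of \cite{e1} computes this series from characters. Up to normalization, its part of weight $2$ is $\frac16E_2(\tau)+\frac12E_2(3\tau)$, in agreement. That series also has a non-zero part of weight $1$. This part cannot obey (\ref{law}), because applying $S$ twice would change its sign.

Next, Proposition \ref{trace}(2) says that $\langle\p_3\w\rangle$ has level one. It must therefore be a combination of $E_4=\frac1{240}+q+9q^2+\cdots$ and $DE_2=q+6q^2+\cdots$. For $N=3$, summing over the partitions of $0$, $3$ and $6$ with empty core gives
$$\langle\p_3\w\rangle=\tfrac7{960}+\tfrac{25}4\,q+\tfrac{171}4\,q^2+\cdots.$$
The first two coefficients force the combination $\frac74E_4+\frac92DE_2$, whose $q^2$ coefficient is indeed $\frac{171}4$.

\begin{thebibliography}{99}

\bibitem{ak} D. Addabbo and C. A. Keller, {\it Modularity of vertex operator algebra correlators with zero modes}, arXiv:2411.08008.

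\bibitem{cmz} D. Chen, M. M\"oller and D. Zagier, {\it Quasimodularity and large genus limits of Siegel--Veech constants}, J. Amer. Math. Soc. 31 (2018), 1059--1163.

\bibitem{del} P. Deligne, {\it La conjecture de Weil, I}, Publ. Math. IH\'ES 43 (1974), 273--307.

\bibitem{ds} P. Deligne and J.-P. Serre, {\it Formes modulaires de poids $1$}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 507--530.

\bibitem{e1} P. Engel, {\it Hurwitz theory of elliptic orbifolds, I}, Geom. Topol. 25 (2021), 229--274.

\bibitem{e2} P. Engel, {\it Hurwitz theory of elliptic orbifolds, II}, arXiv:1809.07434.

\bibitem{es1} P. Engel and P. Smillie, {\it The number of convex tilings of the sphere by triangles, squares, or hexagons}, Geom. Topol. 22 (2018), 2839--2864.

\bibitem{es2} P. Engel and P. Smillie, with an appendix by J. Goedgebeur, {\it Exact enumeration of fullerenes}, arXiv:2304.01655.

\bibitem{eo1} A. Eskin and A. Okounkov, {\it Asymptotics of numbers of branched coverings of a torus and volumes of moduli spaces of holomorphic differentials}, Invent. Math. 145 (2001), 59--103.

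\bibitem{eo2} A. Eskin and A. Okounkov, {\it Pillowcases and quasimodular forms}, in Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006, 1--25.

\bibitem{kac} V. Kac, {\it Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{kn} V. Koziarz and D.-M. Nguyen, {\it Variation of Hodge structure and enumerating tilings of surfaces by triangles and squares}, arXiv:2007.04185.

\bibitem{kt} G. Kuroki and T. Takebe, {\it Twisted Wess--Zumino--Witten models on elliptic curves}, Comm. Math. Phys. 190 (1997), 1--56.

\bibitem{mr} T. Milanov and Y. Ruan, {\it Gromov--Witten theory of elliptic orbifold $\mathbb P^1$ and quasi-modular forms}, arXiv:1106.2321.

\bibitem{sch} N. Scheithauer, {\it The Weil representation of $SL_2(\Z)$ and some applications}, Int. Math. Res. Not. (2009), 1488--1545.

\bibitem{sz} Y. Shen and J. Zhou, {\it Ramanujan identities and quasi-modularity in Gromov--Witten theory}, arXiv:1411.2078.

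\bibitem{zag} D. Zagier, {\it Elliptic modular forms and their applications}, in The 1-2-3 of modular forms, Springer, 2008, 1--103.

\bibitem{zhu} Y. Zhu, {\it Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. 9 (1996), 237--302.

\end{thebibliography}

\end{document}
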